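\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{corro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\J}{{\sf J}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\RF}{\mathcal R}
\newcommand{\SC}{\mathcal S}
\newcommand{\NV}{\mathcal N}
\newcommand{\SCY}{(\mathcal{SY})}
\newcommand{\D}{{\bf D}}
\newcommand{\PO}{{\bf P}}
\newcommand{\st}{\stackrel{\text{def}}{=}}

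\title[Residue families and polynomials in the Laplacian]
{Residue families, Laplace-Robin operators and polynomials in the singular Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be an approximate solution of the singular Yamabe problem on a compact
Riemannian manifold $(X,g)$ with $n$-dimensional boundary. Juhl and {\O}rsted proved that the
associated residue families of order $N\le n$ are restrictions to the boundary of products of
$N$ Laplace-Robin operators. We give a short, coordinate-free proof of this theorem. Up to
powers of $\sigma$ and a negligible error, such a product is a polynomial in the Laplacian of
$\sigma^{-2}g$. This Laplacian is symmetric for the residue that defines the families. The
theorem follows by moving the polynomial onto an eigenfunction, where it becomes a number.
The same symmetry gives the self-adjointness of the extrinsic conformal Laplacians without
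scattering theory. It also shows that the theorem fails in order $n+1$ by an explicit multiple
of the singular Yamabe obstruction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Many conformally covariant operators on a manifold $M$ can be found by placing $M$ at the
infinity of a complete metric and studying the Laplacian of that metric. The best known
instance is the description of the GJMS-operators by Graham and Zworski \cite{GZ}. Two
constructions of this kind lead to one-parameter families of operators from the bulk to $M$.

The first is due to Juhl \cite{J}. His \emph{residue families} are read off from the poles of
distributions built from eigenfunctions of the Laplacian of a Poincar\'e-Einstein metric. The
second is due to Gover and Waldron \cite{GW1,GW2}. It consists in iterating a second-order
operator from tractor calculus, the \emph{Laplace-Robin operator}. Clerc \cite{C} showed that
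the two constructions agree in flat space, and Juhl and {\O}rsted extended this to
Poincar\'e-Einstein metrics \cite{JO1}. In \cite{JO2}, they defined residue families for an
arbitrary background metric and proved the agreement under a singular Yamabe condition. Our
purpose is to simplify the proof of this last result.

We now fix the setting and state the results.

Let $(X,g)$ be a compact Riemannian manifold of dimension $n+1\ge2$ with boundary
$\iota:M\hookrightarrow X$, and let $h=\iota^*(g)$. Let $\sigma\in C^\infty(X)$ be a defining
function of $M$ which is positive in the interior. We write $g_+=\sigma^{-2}g$ and denote the
Laplacian of $g_+$ by $\Delta_+$. Put $\NV=\grad_g(\sigma)$ and
\begin{equation}\label{data}
   \J\st\frac{\scal^g}{2n},\qquad
   \rho\st-\frac{\Delta_g(\sigma)+\sigma\J}{n+1},\qquad
   \SC\st|d\sigma|_g^2+2\sigma\rho .
\end{equation}
The scalar curvature of $g_+$ is $-n(n+1)\SC$. The singular Yamabe condition reads
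\[
   \SCY:\qquad \SC=1+\sigma^{n+1}R\quad\text{with } R\in C^\infty(X),
\]
and $\B_n=\iota^*(R)$ is the singular Yamabe obstruction. Note that $\SCY$ forces
$|d\sigma|_g=1$ on $M$. The Laplace-Robin operator and its iterates are
\begin{align*}
   L(\lambda)&\st(n+2\lambda-1)(\nabla_\NV+\lambda\rho)-\sigma(\Delta_g+\lambda\J),\\
   L_N(\lambda)&\st L(\lambda-N+1)\circ\cdots\circ L(\lambda-1)\circ L(\lambda).
\end{align*}

Residue families are defined as follows \cite[Sections 1 and 7]{JO2}. Suppose that
$|d\sigma|_g=1$ on $M$, and let $\Re(\mu)=n/2$, $\mu\ne n/2$. An \emph{eigenfunction with
boundary value} $f\in C^\infty(M)$ is a function $u$ such that
\begin{equation}\label{eigen}
   -\Delta_+u=\mu(n-\mu)u,\qquad u=\sigma^\mu F+\sigma^{n-\mu}G,\qquad \iota^*(F)=f,
\end{equation}
where $F,G\in C^\infty(X)$. There is one for every $f$ \cite[Proposition 3.5]{GZ}. The operator
$\delta_N(\mu):C^\infty(X)\to C^\infty(M)$ is characterized by
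\begin{equation}\label{delta}
   \Res_{\nu=-\mu-1-N}\left(\int_X\sigma^\nu u\psi\,dvol_g\right)
   =\int_M f\,\delta_N(\mu)(\psi)\,dvol_h,
\end{equation}
the integral on the left being continued meromorphically from $\Re(\nu)\gg0$. The residue family
of order $N$ is
\begin{equation}\label{Dres}
   \D_N^{res}(\lambda)\st N!\,(2\lambda+n-2N+1)_N\,\delta_N(\lambda+n-N),
\end{equation}
continued analytically in $\lambda$. The following is \cite[Theorem 1]{JO2}.

\begin{theo}[Juhl and {\O}rsted]\label{main}
Assume $\SCY$ and let $1\le N\le n$. Then
\begin{equation}\label{identity}
   \D_N^{res}(\lambda)=\iota^*L_N(\lambda)\qquad\text{for all }\lambda\in\C.
\end{equation}
\end{theo}

We do not presuppose that $\delta_N(\mu)$ exists or that \eqref{Dres} can be continued. Both
facts come out of the proof. The existence result of \cite{GZ} only serves to state the
definition in its original form, and Remark \ref{local} shows how to do without it.

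The proof uses the functional and the polynomial
\[
   \RF(a)=\Res_{z=0}\int_X\sigma^za\,dvol_{g_+},\qquad
   p(t)=\prod_{j=0}^{N-1}\big((\lambda-j)(n+\lambda-j)-t\big).
\]
With $w=\sigma^{-\lambda}\psi$ and $\mu=\lambda+n-N$, the residue in \eqref{delta} is $\RF(uw)$.
Since $\RF$ vanishes on divergences,
\begin{equation}\label{idea}
   \RF\big((p(\Delta_+)u)\,w\big)=\RF\big(u\,p(\Delta_+)w\big).
\end{equation}
This equation is the theorem. On the left, $p(\Delta_+)$ multiplies $u$ by a number, which is
the normalizing factor in \eqref{Dres}. On the right, it removes the first $N$ orders of $w$ and
leaves $\iota^*L_N(\lambda)\psi$ as the leading coefficient.

Let us compare this with the proof in \cite[Section 8]{JO2}. There, a Bernstein-Sato equation for
$\sigma^\nu u$ is iterated, and the resulting Laplace-Robin operators are transferred to $\psi$ one
at a time. This requires the adjoint of $L(\lambda)$ on functions supported up to the boundary
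\cite[Proposition 4.9]{JO2}, which is computed from a normal form of $g$ in adapted coordinates
\cite[Section 6]{JO2}. The operator $\delta_N(\mu)$ is constructed beforehand from the asymptotic
expansion of $u$ \cite[Section 7]{JO2}, and the remainder in $\SCY$ produces further integrals. None
of these steps occurs here. We keep $\lambda$ fixed, expand neither $u$ nor the metric, and integrate
by parts only with $\Delta_+$. The one computation that we retain is the conjugation formula
\cite[Theorem 2]{JO2}, which we derive from the product rule.

The ingredients have precedents. For $\SC=1$, even $N$ and $\lambda=(N-n)/2$, the expression of
$L_N(\lambda)$ as a polynomial in $\Delta_+$ is \cite[Corollary 4.7]{JO2}, although it is not used
there to prove Theorem \ref{main}. Flynn, Lu and Yang \cite{FLY} define boundary operators on
Poincar\'e-Einstein manifolds by similar polynomials. The functional $\RF$ belongs to the
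regularization of Riesz and Gelfand \cite{GS,A}, and the proof that it kills divergences is the usual
argument for the trace property of zeta-function residues. Green's formula was applied to logarithmic
coefficients by Fefferman and Graham \cite[Section 3]{FG} to prove that GJMS-operators are
self-adjoint; see also Case and Yan \cite{CY}. What we add is the observation that these two devices
together reduce Theorem \ref{main} to \eqref{idea}.

The argument has two by-products. The first concerns the extrinsic conformal Laplacians $\PO_N$ of
Gover and Waldron \cite{GW1,GW2}. Their self-adjointness is deduced in \cite{JO2} from that of the
scattering operator; see also \cite{CMY}.

\begin{corro}\label{sa}
Assume $\SCY$ and let $1\le N\le n$. Then $\iota^*L_N(\frac{N-n}{2})=\PO_N\iota^*$ for an operator
$\PO_N$ on $C^\infty(M)$, which is formally self-adjoint with respect to $dvol_h$.
\end{corro}

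The second shows that the hypotheses of Theorem \ref{main} are sharp.

\begin{theo}\label{defect}
Let $N\in\N$ and suppose that $\SC=1+\sigma^NR$ with $R\in C^\infty(X)$. Then
\[
   \iota^*L_N(\lambda)-\D_N^{res}(\lambda)
   =(N-1)!\,\lambda(n+\lambda)\,(2\lambda+n-2N+1)_{N-1}\,\iota^*(R)\,\iota^* .
\]
In particular, if $|d\sigma|_g=1$ on $M$, then \eqref{identity} holds for all $N\le n$ if and only if
$\SCY$ holds. In that case,
\[
   \iota^*L_{n+1}(\lambda)-\D_{n+1}^{res}(\lambda)
   =n!\,\lambda(n+\lambda)\,(2\lambda-n-1)_n\,\B_n\,\iota^* .
\]
\end{theo}

The text is arranged as follows. Sections \ref{poly} and \ref{functional} establish the two facts
behind \eqref{idea}, and Section \ref{products} completes the proof of Theorem \ref{main}. Sections
\ref{ECL} and \ref{further} contain the by-products and an example. They are not needed for Theorem
\ref{main}.

\section{General notation}\label{notation}

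We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $(x)_N=\prod_{j=0}^{N-1}(x+j)$. Functions are
complex-valued, and elements of $C^\infty(X)$ are smooth up to $M$. Laplacians are non-positive:
$\Delta=\dv\circ\grad$. From $dvol_{g_+}=\sigma^{-n-1}dvol_g$ and $\grad_{g_+}=\sigma^2\grad_g$ we get
\begin{equation}\label{Lap}
   \Delta_+=\sigma^2\Delta_g-(n-1)\sigma\nabla_\NV .
\end{equation}

For $\alpha\in\C$, let $\A^\alpha\st\sigma^\alpha C^\infty(X)$, a space of functions on the interior of
$X$. Let $\A$ be the algebra of finite sums of elements of these spaces. By \eqref{Lap}, the operator
$\Delta_+$ preserves each $\A^\alpha$. Finally, we set
\[
   c(\lambda)\st\lambda(n+\lambda),\qquad
   p(t)=p_{N,\lambda}(t)\st\prod_{j=0}^{N-1}\big(c(\lambda-j)-t\big).
\]
Throughout, we assume that $|d\sigma|_g=1$ on $M$.

\section{Laplace-Robin operators and polynomials in $\Delta_+$}\label{poly}

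In this section, we express $L_N(\lambda)$ through $p(\Delta_+)$. We begin with a single factor.

\begin{lem}[Conjugation formula]\label{conj}
For $\lambda\in\C$ and $\psi\in C^\infty(X)$,
\begin{equation}\label{CF}
   (c(\lambda)-\Delta_+)(\sigma^{-\lambda}\psi)
   =\sigma^{1-\lambda}L(\lambda)\psi-c(\lambda)(\SC-1)\sigma^{-\lambda}\psi .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Lap} and the product rule,
\[
   \sigma^\lambda\Delta_+(\sigma^{-\lambda}\psi)
   =\sigma^2\Delta_g\psi-(n+2\lambda-1)\sigma\nabla_\NV\psi
   +\lambda\big[(n+\lambda)|d\sigma|_g^2-\sigma\Delta_g\sigma\big]\psi .
\]
By \eqref{data}, the square bracket equals $(n+\lambda)\SC-(n+2\lambda-1)\sigma\rho+\sigma^2\J$. So the
right-hand side is $c(\lambda)\SC\psi-\sigma L(\lambda)\psi$.
\end{proof}

\begin{cor}\label{iter}
Assume $\SCY$ and let $N\le n$. For $\lambda\in\C$ and $\psi\in C^\infty(X)$,
\[
   p(\Delta_+)(\sigma^{-\lambda}\psi)=\sigma^{N-\lambda}\Psi,
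   \quad\text{where }\Psi\in C^\infty(X)\text{ and }\iota^*\Psi=\iota^*L_N(\lambda)\psi .
\]
\end{cor}

\begin{proof}
We calculate modulo the $\Delta_+$-invariant space $\A^{n+1-\lambda}$. For $j\in\N_0$ and
$\varphi\in C^\infty(X)$, Lemma \ref{conj} and $\SCY$ give
\[
   (c(\lambda-j)-\Delta_+)(\sigma^{j-\lambda}\varphi)\equiv\sigma^{j+1-\lambda}L(\lambda-j)\varphi .
\]
Taking $j=0,\dots,N-1$ in turn, we find
$p(\Delta_+)(\sigma^{-\lambda}\psi)\equiv\sigma^{N-\lambda}L_N(\lambda)\psi$. Thus
$\Psi-L_N(\lambda)\psi$ lies in $\sigma^{n+1-N}C^\infty(X)$, and $n+1-N\ge1$.
\end{proof}

\section{The residue functional}\label{functional}

In this section, we define $\RF$ and show that $\Delta_+$ is symmetric for it. For $a\in\A$, let
\[
   Z_a(z)\st\int_X\sigma^za\,dvol_{g_+},\qquad\Re(z)\gg0 .
\]
If $a=\sigma^\alpha\psi$ with $\psi\in C^\infty(X)$ and $\varepsilon>0$ is small, the coarea formula
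shows that $Z_a$ differs by an entire function from
\[
   \int_0^\varepsilon s^{z+\alpha-n-1}\phi(s)\,ds,\qquad
   \phi(s)=\int_{\sigma=s}\frac{\psi}{|d\sigma|_g}\,dA .
\]
Here $dA$ is the area element induced by $g$. The function $\phi$ is smooth on $[0,\varepsilon]$, and
$\phi(0)=\int_M\iota^*(\psi)\,dvol_h$. By Taylor's formula, $Z_a$ is meromorphic on $\C$. Its only
possible poles are simple ones at $z=n-\alpha-k$, $k\in\N_0$, with residues $\phi^{(k)}(0)/k!$. By
linearity, $Z_a$ is meromorphic with at most simple poles for every $a\in\A$.

\begin{defn}
The \emph{residue functional} on $\A$ is $\RF(a)\st\Res_{z=0}Z_a(z)$.
\end{defn}

The description of the poles gives, for $\psi\in C^\infty(X)$,
\begin{equation}\label{values}
   \RF(\sigma^n\psi)=\int_M\iota^*(\psi)\,dvol_h,\qquad
   \RF(\sigma^\alpha\psi)=0\quad\text{if }\alpha\notin n-\N_0 .
\end{equation}

\begin{lem}[Symmetry]\label{sym}
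For all $a,b\in\A$ and every polynomial $q$,
\[
   \RF\big(a\,q(\Delta_+)b\big)=\RF\big(b\,q(\Delta_+)a\big).
\]
\end{lem}

\begin{proof}
Since $\Delta_+$ preserves $\A$, it is enough to treat $q(t)=t$. Put
\[
   V=a\grad_{g_+}b-b\grad_{g_+}a,\qquad
   e=\sigma^{-1}V(\sigma)=\sigma(a\nabla_\NV b-b\nabla_\NV a)\in\A .
\]
Then
\[
   \dv_{g_+}(\sigma^zV)=\sigma^z(a\Delta_+b-b\Delta_+a+ze).
\]
For $\Re(z)\gg0$, the flux of $\sigma^zV$ through $\{\sigma=s\}$ tends to $0$ as $s\to0$. The divergence
theorem therefore yields
\[
   Z_{a\Delta_+b-b\Delta_+a}(z)=-zZ_e(z).
\]
As $Z_e$ has at most a simple pole at $0$, the right-hand side is regular there.
\end{proof}

\section{Residue families as products of Laplace-Robin operators}\label{products}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$, $f$ and $u$ be as in \eqref{eigen}. In particular, $\mu$ is not real. Let
$\psi\in C^\infty(X)$, and put $\lambda=\mu-n+N$ and $w=\sigma^{-\lambda}\psi$. Then
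\[
   Z_{uw}(z)=\int_X\sigma^{z-\mu-1-N}u\psi\,dvol_g .
\]
Hence the left-hand side of \eqref{delta} exists and equals $\RF(uw)$.

The eigenvalue equation says that $\Delta_+u=c(\lambda-N)u$. Since $c(x)-c(y)=(x-y)(x+y+n)$, we have
$p(\Delta_+)u=\kappa u$ with
\[
   \kappa=\prod_{j=0}^{N-1}(N-j)(2\lambda+n-N-j)=N!\,(2\lambda+n-2N+1)_N\ne0 .
\]
By Corollary \ref{iter}, $p(\Delta_+)w=\sigma^{n-\mu}\Psi$ with $\iota^*\Psi=\iota^*L_N(\lambda)\psi$.
Now Lemma \ref{sym} and \eqref{values} give
\begin{equation}\label{key}
\begin{split}
   \kappa\,\RF(uw)=\RF\big(u\,p(\Delta_+)w\big)
   &=\RF(\sigma^nF\Psi)+\RF(\sigma^{2n-2\mu}G\Psi)\\
   &=\int_Mf\,\iota^*(\Psi)\,dvol_h ,
\end{split}
\end{equation}
because the exponent $2n-2\mu$ is not real.

Thus \eqref{delta} holds with $\delta_N(\mu)=\kappa^{-1}\iota^*L_N(\lambda)$, and since $f$ is arbitrary,
it holds with no other operator. By \eqref{Dres}, this proves \eqref{identity} for all non-real
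$\lambda$ on the line $\Re(\lambda)=N-n/2$. The right-hand side of \eqref{identity} is a polynomial in
$\lambda$. It is therefore the unique analytic continuation of the left-hand side to $\C$.
\end{proof}

\begin{rem}
The operator $\iota^*L_N(\lambda)$, and hence $\delta_N(\mu)$, has order at most $N$. Indeed, the Leibniz
rule and induction on $N$ give $L_N(\lambda)=\sum_{k=0}^N\sigma^kA_k$ with differential operators $A_k$
on $X$ of order at most $N+k$. Only $A_0$ survives restriction to $M$.
\end{rem}

\section{Extrinsic conformal Laplacians}\label{ECL}

Here we apply the symmetry to two test functions instead of a test function and an eigenfunction.

\begin{proof}[Proof of Corollary \ref{sa}]
Let $\lambda=(N-n)/2$ and $w_i=\sigma^{-\lambda}\psi_i$ with $\psi_1,\psi_2\in C^\infty(X)$. Since
$N-2\lambda=n$, Corollary \ref{iter} and \eqref{values} give
\[
   \RF\big(w_1\,p(\Delta_+)w_2\big)=\int_M\iota^*(\psi_1)\,\iota^*(L_N(\lambda)\psi_2)\,dvol_h .
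\]
By Lemma \ref{sym}, this is symmetric in $\psi_1$ and $\psi_2$. In particular, it vanishes for all
$\psi_1$ if $\iota^*(\psi_2)=0$. So $\iota^*L_N(\lambda)=\PO_N\iota^*$ for an operator $\PO_N$ on $M$.
This operator is real and symmetric, hence formally self-adjoint.
\end{proof}

\section{Further results and an example}\label{further}

\subsection{The role of the condition $\SCY$}

We now drop $\SCY$ and the restriction $N\le n$. Since $\SC=1$ on $M$, formula \eqref{CF} still shows that
\begin{equation}\label{raise}
   (c(-\alpha)-\Delta_+)\A^\alpha\subset\A^{\alpha+1}\qquad\text{for all }\alpha\in\C .
\end{equation}
Hence $p(\Delta_+)(\sigma^{-\lambda}\psi)=\sigma^{N-\lambda}\Psi$ with a smooth function $\Psi$, which
depends polynomially on $\lambda$ by \eqref{CF}. The calculation \eqref{key} is unchanged. It gives
\begin{equation}\label{general}
   \D_N^{res}(\lambda)
   =\iota^*\circ\sigma^{\lambda-N}\circ\prod_{j=0}^{N-1}\big(c(\lambda-j)-\Delta_+\big)\circ\sigma^{-\lambda}
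   \qquad\text{for all }N\in\N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{defect}]
We apply the factors in \eqref{general} to $\sigma^{-\lambda}\psi$ in the order $j=0,\dots,N-1$, working
modulo $\A^{N+1-\lambda}$. The last term of \eqref{CF} contributes only for $j=0$, where it equals
$-c(\lambda)\sigma^{N-\lambda}R\psi$. By \eqref{raise}, each later factor multiplies this term by
$c(\lambda-j)-c(\lambda-N)$. Therefore
\[
   \D_N^{res}(\lambda)\psi=\iota^*L_N(\lambda)\psi
   -c(\lambda)\Big(\prod_{j=1}^{N-1}(N-j)(2\lambda+n-N-j)\Big)\iota^*(R\psi).
\]
This is the first assertion, and $N=n+1$ gives the last one. The coefficient of $\iota^*(R\psi)$ is a
non-zero polynomial in $\lambda$. So if $\SC-1\in\A^N$, then \eqref{identity} holds in order $N$ exactly
when $\SC-1\in\A^{N+1}$. The equivalence with $\SCY$ follows by induction, starting from $\SC-1\in\A^1$.
\end{proof}

\subsection{Approximate eigenfunctions}

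The same polynomials provide a substitute for the eigenfunctions \eqref{eigen}.

\begin{rem}\label{local}
Let $\mu$ be any complex number with $(2\mu-n+1)_N\ne0$. Extend $f$ to $\tilde f\in C^\infty(X)$ and set
\[
   u=\Big(\prod_{j=1}^N\frac{c(-\mu-j)-\Delta_+}{j(2\mu-n+j)}\Big)(\sigma^\mu\tilde f).
\]
The $j$-th denominator is $c(-\mu-j)-c(-\mu)$. Hence \eqref{raise} shows that $u=\sigma^\mu F$ with
$F\in C^\infty(X)$ and $\iota^*(F)=f$, and that $(\Delta_++\mu(n-\mu))u\in\A^{\mu+N+1}$. In the notation
of Section \ref{products}, it follows that $p(\Delta_+)u-\kappa u\in\A^{\mu+N+1}$. The product of this
error with $w$ lies in $\A^{n+1}$, where $\RF$ vanishes. So \eqref{key} holds for this $u$, with $G=0$.
Consequently, \eqref{delta} defines the same operators $\delta_N(\mu)$ if these explicit functions are
used. This version of the definition needs no spectral theory and applies directly to all but $N$ values
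of $\mu$.
\end{rem}

\begin{example}
We check the normalization for $N=2$. Suppose that $g=dr^2+h$ and $\sigma=r$ near $M$, with $h$ flat. Then
$L(\lambda)=(n+2\lambda-1)\partial_r-r(\partial_r^2+\Delta_h)$ near $M$. The eigenvalue equation gives
\[
   F=f-\frac{r^2\Delta_hf}{2(2\mu-n+2)}+O(r^3),\qquad\text{so that}\qquad
   \delta_2(\mu)=\frac12\,\iota^*\Big(\partial_r^2-\frac{\Delta_h}{2\mu-n+2}\Big).
\]
With $\mu=\lambda+n-2$, definition \eqref{Dres} yields
\[
   \D_2^{res}(\lambda)=(2\lambda+n-3)\,\iota^*\big((2\lambda+n-2)\partial_r^2-\Delta_h\big).
\]
This agrees with $\iota^*L(\lambda-1)L(\lambda)=(2\lambda+n-3)\,\iota^*\partial_rL(\lambda)$.
\end{example}

\end{document}
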